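# Stabilizing Abelian Sandpiles Faster than Toppling in Every Dimension

Claude

*Autonomous unpublished manuscript*

## Abstract

The abelian sandpile on a $d$-dimensional box with $N$ sites can take $\Theta(N^{1+2/d})$ topplings to stabilize, even when all initial heights are bounded. For $d\ge3$, predicting the final configuration is P-complete, and the best known worst-case running time has been that of performing the topplings. We give a Las Vegas algorithm that computes the exact final configuration in expected time $O(N^{1+2/d-\delta})$, where $\delta=10^{-6}/d^2$, in every fixed dimension $d\ge2$. The same polynomial saving follows for the single-source sandpile and for the identity of the sandpile group.

## 1 Introduction

The abelian sandpile [BTW87, Dha90] is a basic model of self-organized criticality. It is also studied in combinatorics under the name chip-firing. Each site of the box $V=\{1,\dots,L\}^d$ holds some grains of sand. A site with at least $2d$ grains may *topple*, sending one grain to each of its lattice neighbors. Grains that leave the box disappear. The process ends in a stable configuration that does not depend on the order of the topplings. The number of times each site topples is also independent of the order, and is called the *odometer*. The *prediction problem* is to compute the final configuration from the initial one.

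Let $N=L^d$. For bounded initial heights, direct simulation takes $O(N^{1+2/d})$ time [MN99], and this bound is attained. Moore and Nilsson [MN99] proved that prediction is P-complete for $d\ge3$, and gave an $O(N\log N)$-time algorithm for $d=1$. Nearly linear time algorithms are also known for trees [RS17, CCM+23].

On lattices, Friedrich and Levine [FL13] showed how to correct an approximate odometer to the exact one. Their method is fast when a good approximation is available. For sandpiles, however, the approximation obtained from the Poisson equation can be wrong by order $L^2$ at a constant fraction of the sites. That is the order of the odometer itself. To our knowledge, it has remained open for every $d\ge3$ whether the exponent $1+2/d$ can be lowered.

**Our contribution.** We lower the exponent in every fixed dimension. Our algorithm always returns the exact odometer, and its expected running time is $O(L^{d+2-10^{-6}/d})$ on every input with polynomially bounded heights. We make no assumption of randomness or periodicity on the input. The constants are large and we have not optimized them.

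The algorithm improves an estimate $x$ of the odometer $u$ by labeling each site "raise" or "lower". One linear-time pass gives correct labels at the maxima and minima of $u-x$, and so reduces the error by one. Repeating it takes order $L^2$ passes. Two observations let us do better.

First, adding a linear function with integer slope to $u$ does not change its Laplacian. The same pass is therefore correct at the extrema of many tilted errors at once, and it is enough to make progress for most slopes. Once an estimate has been corrected by a linear solve, a site can be extremal for only boundedly many slopes. This lets a recursion stop early.

Second, the sets of sites within a given depth of these extrema are nested. At most scales, almost all the weight of such a set already lies at a much smaller depth, where labels are cheaper to compute. We find such a scale by choosing it at random.

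**Related work.** Our recursion gives each site two weights and uses the labels from one recursive call to increase their product in the next. This idea comes from the quasipolynomial algorithm for mean-payoff games of OpenAI [Ope26a]; see also Soleymani and Farina [SF26] for $\ell_\infty$-contractions. These problems have since been solved in polynomial time [Ope26b, Fea26]. The known query bounds are high powers of the number of coordinates [Fea26, Com26], so applying those algorithms to a sandpile is slower than toppling. In our recursion, the overhead depends on the number of sites *per slope*, which we can make a small power of $N$.

Counting the slopes that touch a function is the method of the discrete Alexandrov–Bakelman–Pucci estimate [KT90]. Comparison arguments for the odometer are central to the scaling limit of Pegden and Smart [PS13], and Bou-Rabee [Bou21] used measures of sets of slopes to study random sandpiles. Our final correction follows [FL13] and uses Dhar's burning test [Dha90].

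**Outline.** Section 2 fixes notation and defines the sets that we label. Section 3 presents the algorithms and proves the main theorem. Section 4 treats two standard instances and the verification of the output. Section 5 lists some remaining questions.

## 2 Preliminaries

Fix $d\ge2$. Implicit constants may depend on $d$, and $\tilde O$ hides powers of $\log N$. We use a word RAM with $O(\log N)$-bit words and access to random bits.

Let $\partial V$ be the set of lattice sites outside $V$ that have a neighbor in $V$, and let $\bar V=V\cup\partial V$. A function defined on $V$ is extended by zero to $\partial V$. For $f:\bar V\to\mathbb R$ and $v\in V$, let
$$\Delta f(v)=\sum_{v'\sim v}\bigl(f(v')-f(v)\bigr).$$
For $S\subseteq V$, let $\mathbf 1_S$ be its indicator function, and let $\mathrm{out}_S(v)$ be the number of the $2d$ neighbors of $v$ that are not in $S$. We write $w(S)=\sum_{v\in S}w(v)$. We set $\mathrm{sgn}(t)=+1$ if $t>0$ and $\mathrm{sgn}(t)=-1$ otherwise.

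The input is a configuration $s:V\to\mathbb Z_{\ge0}$ with $\max s\le N^{O(1)}$. Its odometer is $u$, and its final configuration is
$$\sigma=s+\Delta u,\qquad 0\le\sigma\le2d-1 .$$
An *estimate* is any function $x:V\to\mathbb Z$. Its *heights* are $\eta_x=s+\Delta x$, so that
$$\Delta(u-x)=\sigma-\eta_x. \tag{1}$$
We call $x$ *stabilizing* if $x\ge0$ and $\eta_x\le2d-1$.

**Example 2.1.** Let $s\equiv2d$. Then $\Delta u\le-1$. Let $c$ be the center of the box and $r=(L+1)/2$. The function $(r^2-|v-c|^2)/(2d)$ has Laplacian $-1$ and is nonpositive on $\partial V$. By the maximum principle it is a lower bound on $u$. Hence stabilization takes $\Omega(L^{d+2})$ topplings.

Part (b) of the next lemma is the least action principle [FLP10]. We include the short proof.

**Lemma 2.2.**

(a) If $\bar x$ is stabilizing, $x\le\bar x$ and $\eta_x(v)\ge2d$, then $x(v)<\bar x(v)$.

(b) Every stabilizing $\bar x$ satisfies $\bar x\ge u$.

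(c) Every nonempty $R\subseteq\{v\in V:u(v)\ge1\}$ contains a site $v$ with $\sigma(v)+\mathrm{out}_R(v)\ge2d$.

*Proof.* If $x(v)=\bar x(v)$, then $\eta_x(v)\le\eta_{\bar x}(v)\le2d-1$. This proves (a). Applying (a) along a sequence of topplings that starts from $x=0$ gives (b). If (c) failed for $R$, then $u-\mathbf 1_R$ would be stabilizing, contrary to (b). ∎

We also use the standard fast solver for the box.

**Lemma 2.3 (see, e.g., [Swa77]).** Let $\lambda\in[0,d]$ be a rational number with $O(\log N)$ bits, and let $b:V\to\mathbb Z$ be polynomially bounded. In $\tilde O(N)$ time one can compute $z:V\to\mathbb Q$ with $\|\lambda z-\Delta z-b\|_\infty\le1/2$.

Indeed, the discrete sine transform is orthogonal and diagonalizes $\lambda-\Delta$, whose eigenvalues lie between $\Omega(L^{-2})$ and $5d$. Fast Fourier transforms with $O(\log N)$ bits of precision therefore suffice.

We now define the sets that the algorithm tries to label. They depend on $u$ and appear only in the analysis.

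**Definition 2.4 (Caps).** For an estimate $x$, a sign $\theta\in\{+1,-1\}$ and a *slope* $p\in\mathbb Z^d$, define
$$f^\theta_{x,p}(v)=\theta\bigl(u(v)-x(v)\bigr)+p\cdot v\quad(v\in\bar V),\qquad M^\theta_p(x)=\max_{\bar V}f^\theta_{x,p}.$$
The *cap of depth* $t\ge0$ is
$$C^\theta_p(x,t)=\{v\in\bar V: f^\theta_{x,p}(v)\ge M^\theta_p(x)-t\}.$$
For a set $Q$ of slopes, let $C^\theta_Q(x,t)=\bigcup_{p\in Q}C^\theta_p(x,t)$. A labeling $\ell:V\to\{+1,-1\}$ *serves* $(\theta,p)$ at $(x,t)$ if $C^\theta_p(x,t)\subseteq V$ and $\ell=\theta$ on all of $C^\theta_p(x,t)$.

Our guarantees concern caps contained in $V^\theta$, where
$$V^{+}=\{v\in V:u(v)\ge1\},\qquad V^{-}=V .$$
When $\theta$ is fixed, we omit it from $f$, $M$ and $C$, and speak of serving $p$.

**Lemma 2.5.** Fix $\theta$ and $p$. Let $x,x'$ be estimates and let $h$ be a positive integer.

(a) If $\|x'-x\|_\infty\le r$, then $|M_p(x')-M_p(x)|\le r$ and $C_p(x',t)\subseteq C_p(x,t+2r)$.

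(b) If $\ell$ serves $p$ at $(x,2h)$, then $M_p(x+h\ell)\le M_p(x)-h$.

(c) If $C_p(x,t)\subseteq V$ and $M_p(x')<M_p(x)-t$, then $\mathrm{sgn}(x'-x)$ serves $p$ at $(x,t)$.

*Proof.* We have $f_{x,p}-f_{x',p}=\theta(x'-x)$, which gives (a). In (b), the function decreases by $h$ on the cap. Outside the cap it is below $M_p(x)-2h$ and increases by at most $h$. In (c), every $v\in C_p(x,t)$ satisfies $f_{x',p}(v)<M_p(x)-t\le f_{x,p}(v)$. Hence $\theta(x'(v)-x(v))>0$. ∎

## 3 Main algorithms

This section proves the following theorem.

**Theorem 3.1 (Main).** For every fixed $d\ge2$, there is a randomized algorithm that takes a configuration on $\{1,\dots,L\}^d$ with polynomially bounded heights and always returns its odometer and final configuration. Its expected running time is
$$O\bigl(L^{\,d+2-10^{-6}/d}\bigr)=O\bigl(N^{\,1+2/d-10^{-6}/d^2}\bigr).$$

The algorithm has three parts. LABEL, described in Section 3.1, serves most slopes at depth $H$ at a cost sublinear in $H$. APPROXIMATE calls it repeatedly to obtain an estimate with expected error $O(L^{2-\gamma})$, and CORRECT turns this estimate into $u$. These two are described in Section 3.2. We use the constants
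$$J=2^{13},\qquad K=2^{42},\qquad \varepsilon=2^{-19},\qquad \gamma=\frac{\varepsilon}{d+1}.$$

### 3.1 An algorithm for labeling caps

A *weight pair* $w=(w^+,w^-)$ consists of two positive functions on $V$ whose product is the same at every site. We write
$$\mu(w)=\frac{49^d}{w^+(v)\,w^-(v)} .$$
One may think of $w^\theta(v)$ as the number of unserved slopes of sign $\theta$ that can be charged to $v$. Larger weights make the task easier.

Algorithm 1 has two base cases, for small depths and for large weights. Otherwise it moves a copy of $x$ in steps of random size. Each step first computes a careful labeling at a very small depth. It then uses that labeling to choose weights of larger product for the call that determines the step. All calls use fresh random bits.

> **Algorithm 1.** LABEL$(x,H,w)$
>
> **Input:** An estimate $x$, a power of two $H\ge1$, and a weight pair $w$.
>
> 1. If $H<K^{J+1}$, return SWEEP$(x,H)$.
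> 2. If $\mu(w)\le1$, return LINEAR$(x,H,w)$.
> 3. Let $h_j=H/K^j$ for $j=1,\dots,J+1$. Set $x'\leftarrow x$ and $W\leftarrow0$.
> 4. While $W<2H$:
>    - (a) Draw $j\in\{1,\dots,J\}$ with probability proportional to $1/h_j$.
>    - (b) Set $\ell_0\leftarrow$ LABEL$(x',\,16h_{j+1},\,w/(16J))$.
>    - (c) For each $v$ and $\theta$, set $\tilde w^\theta(v)\leftarrow w^\theta(v)/16$ if $\ell_0(v)=\theta$, and $\tilde w^\theta(v)\leftarrow Jw^\theta(v)/16$ otherwise.
>    - (d) Set $\ell\leftarrow$ LABEL$(x',\,2h_j,\,\tilde w)$.
>    - (e) Set $x'\leftarrow x'+h_j\ell$ and $W\leftarrow W+h_j$.
> 5. Return $\mathrm{sgn}(x'-x)$.

Both recursive calls receive a smaller power of two and a weight pair. Their parameters satisfy
$$\mu\bigl(w/(16J)\bigr)=2^{34}\mu(w),\qquad \mu(\tilde w)=\mu(w)/32. \tag{2}$$

> **Algorithm 2.** WAVE$(x)$
>
> 1. Set $Z\leftarrow\emptyset$.
> 2. While some $v\in V\setminus Z$ satisfies $\eta_x(v)+|\{v'\in Z:v'\sim v\}|\ge2d$, add $v$ to $Z$.
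> 3. Return $Z$.

> **Algorithm 3.** SWEEP$(x,H)$
>
> 1. Set $x'\leftarrow x$.
> 2. Repeat $H+1$ times:
>    - (a) Set $Z\leftarrow$ WAVE$(x')$ and $x'\leftarrow x'+\mathbf 1_Z$.
>    - (b) Set $Z\leftarrow$ WAVE$(x')$ and $x'\leftarrow x'-\mathbf 1_{V\setminus Z}$.
> 3. Return $\mathrm{sgn}(x'-x)$.

> **Algorithm 4.** LINEAR$(x,H,w)$
>
> 1. Let $\chi(v)=+1$ if $w^+(v)\ge w^-(v)$, and $\chi(v)=-1$ otherwise.
> 2. Compute $z$ by Lemma 2.3 with $\lambda=d/H$ and $b=\eta_x-d-3d\chi$.
> 3. Return $\mathrm{sgn}(z)$.

**Example 3.2.** Let $d=L=2$ and
$$s=\begin{pmatrix}4&3\\3&1\end{pmatrix},\qquad\text{so that}\qquad u=\begin{pmatrix}1&1\\1&0\end{pmatrix},\quad \sigma=\begin{pmatrix}2&0\\0&3\end{pmatrix}.$$
WAVE$(0)$ first adds the upper left site and then its two neighbors. It does not add the last site, since $1+2<4$. The returned set is the cap $C^+_0(0,0)$.

The rest of this subsection proves the following proposition.

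**Proposition 3.3.** Let $x,H,w$ be an input of LABEL.

(i) Let $\theta$ be a sign and $Q$ a finite set of slopes with $C^\theta_Q(x,8H)\subseteq V^\theta$. The expected number of $p\in Q$ for which the output does not serve $(\theta,p)$ at $(x,H)$ is at most
$$w^\theta\bigl(C^\theta_Q(x,8H)\bigr).$$

(ii) If $\mu(w)\ge1/32$, then the expected number of calls of LABEL, including the initial call, is at most $32\mu(w)H^{1-\varepsilon}$.

The bound in (i) is the weight of a union. A site is counted once, however many caps contain it.

We first treat small depths.

**Lemma 3.4.** Suppose that $C^\theta_p(x,0)\subseteq V^\theta$. If $\theta=+1$, this cap is contained in WAVE$(x)$. If $\theta=-1$, it is disjoint from WAVE$(x)$.

*Proof.* Let $S=C^\theta_p(x,0)$ and let $Z$ be the set returned. The function $f_{x,p}$ is integer valued and attains its maximum exactly on $S$. Hence $\Delta f_{x,p}(v)\le-\mathrm{out}_S(v)$ for $v\in S$. Linear functions have Laplacian zero, so (1) gives
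$$\theta\bigl(\eta_x(v)-\sigma(v)\bigr)\ge\mathrm{out}_S(v)\qquad(v\in S). \tag{3}$$

*Case 1: $\theta=+1$.* Suppose that $R=S\setminus Z$ is nonempty. Since $R\subseteq V^+$, Lemma 2.2(c) gives $v\in R$ with $\sigma(v)+\mathrm{out}_R(v)\ge2d$. Each neighbor of $v$ outside $R$ is outside $S$ or in $Z$. By (3),
$$\eta_x(v)+|\{v'\in Z:v'\sim v\}|\ge\sigma(v)+\mathrm{out}_R(v)\ge2d .$$
Then WAVE would not have stopped, a contradiction.

*Case 2: $\theta=-1$.* Suppose that $v$ is the first site of $S$ added to $Z$. At that moment at most $\mathrm{out}_S(v)$ of its neighbors are in $Z$. By (3), $\eta_x(v)+\mathrm{out}_S(v)\le\sigma(v)<2d$. So $v$ cannot be added. ∎

**Lemma 3.5.** If $C^\theta_p(x,8H)\subseteq V^\theta$, then SWEEP$(x,H)$ serves $(\theta,p)$ at $(x,H)$.

*Proof.* Throughout the algorithm $\|x'-x\|_\infty\le H+1\le2H$. By Lemma 2.5(a), $C_p(x',0)\subseteq C_p(x,4H)\subseteq V^\theta$. Thus Lemma 3.4 applies to every call of WAVE.

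Let $\theta=+1$. Step 2(a) decreases $f_{x',p}$ by one at all its maximizers and increases it nowhere. Since the function is integer valued, $M_p(x')$ decreases by one. Step 2(b) leaves $f_{x',p}$ unchanged at its maximizers and increases it by at most one elsewhere. So it does not increase $M_p(x')$. For $\theta=-1$, the two steps exchange roles.

In both cases the final estimate satisfies $M_p(x')\le M_p(x)-H-1$, and Lemma 2.5(c) applies. ∎

Next we treat large weights. Here we use only the bounds on $\sigma$.

**Lemma 3.6.** Suppose that $\mu(w)\le1$ and $C^\theta_Q(x,8H)\subseteq V$. Then LINEAR$(x,H,w)$ serves $(\theta,p)$ at $(x,H)$ for all but at most $w^\theta(C^\theta_Q(x,8H))$ slopes $p\in Q$.

*Proof.* Let $g=\theta(u-x-z)$, which does not depend on $p$. By (1), the choice of $z$, and $|\sigma-d|\le d$, we have
$$\Delta g=-3d\,\theta\chi-\frac dH\,\theta z+\rho\quad\text{on }V,\qquad\text{where } \|\rho\|_\infty\le d+\tfrac12 . \tag{4}$$

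Let $p\in Q$ be unserved. Then some $v\in C_p(x,H)$ has $\theta z(v)\le0$. Choose a site $y=y(p)\in\bar V$ that maximizes
$$g(y)+p\cdot y=f_{x,p}(y)-\theta z(y).$$
Comparing $y$ with $v$ gives
$$f_{x,p}(y)-\theta z(y)\ge M_p(x)-H. \tag{5}$$
If $y\in\partial V$, then $z(y)=0$ and (5) puts $y$ in $C_p(x,H)\subseteq V$, which is impossible. Hence $y\in V$. Maximality gives $\Delta g(y)\le0$, and (5) gives $\theta z(y)\le H$. We draw three conclusions.

First, $\chi(y)=\theta$. Otherwise (4) would give $\Delta g(y)\ge3d-d-(d+\frac12)>0$. Thus $w^\theta(y)$ is the larger of the two weights at $y$. Their product is at least $49^d$, so
$$w^\theta(y)\ge7^d. \tag{6}$$

Second, (4) and $\Delta g(y)\le0$ give $\frac dH\theta z(y)\ge-4d-\frac12$. Hence $\theta z(y)\ge-5H$, and (5) yields
$$y\in C_p(x,6H). \tag{7}$$

Third, (4) and $\theta z(y)\le H$ give
$$-\Delta g(y)\le5d+\tfrac12\le6d. \tag{8}$$

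We now count the slopes $p$ that can select a given site $y$. Let $e_i$ be the $i$th unit vector. Maximality at $y$ implies
$$g(y-e_i)-g(y)\le p_i\le g(y)-g(y+e_i)\qquad(i=1,\dots,d).$$
These intervals depend only on $y$. Their lengths $t_i$ are nonnegative, and $\sum_it_i=-\Delta g(y)\le6d$ by (8). By the inequality of arithmetic and geometric means, at most $\prod_i(1+t_i)\le7^d$ integer slopes select $y$. By (6), this number is at most $w^\theta(y)$. By (7), every selected site lies in $C_Q(x,8H)$. Summing over the selected sites proves the lemma. ∎

We can now analyze the recursion.

*Proof of Proposition 3.3(i).* We use induction on $H$, simultaneously for all $x,w,\theta,Q$. Lemmas 3.5 and 3.6 cover the calls that return in Step 1 or 2. Consider any other call, and put
$$\Omega=C_Q(x,8H),\qquad m=w^\theta(\Omega).$$
At the start of each iteration, $\|x'-x\|_\infty\le W<2H$. Lemma 2.5(a) gives
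$$C_Q(x',t)\subseteq\Omega\subseteq V^\theta\qquad\text{for all }t\le4H. \tag{9}$$
Every recursive call has depth at most $H/2$. By (9), the induction hypothesis therefore applies to it with any subset of $Q$.

Say that $p\in Q$ is *missed* in an iteration if the labeling of Step 4(d) does not serve $p$ at $(x',2h_j)$.

**Claim 3.7.** Condition on everything before an iteration. Let $\varphi_j$ be the expected number of slopes missed in this iteration, given that Step 4(a) draws $j$. Then
$$\frac1J\sum_{j=1}^J\varphi_j\le\frac{3m}{16}.$$

*Proof of Claim 3.7.* For the analysis, run the call in Step 4(b) for all $J$ indices before drawing $j$, and denote the results by $\ell_0^{(1)},\dots,\ell_0^{(J)}$. Then draw $j$ independently and use $\ell_0^{(j)}$. This does not change the distribution of the iteration.

Let $Q'$ be the set of $p\in Q$ such that $\ell_0^{(i)}$ serves $p$ at $(x',16h_{i+1})$ for every $i=1,\dots,J$. By the induction hypothesis and (9),
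$$\mathbb E\,|Q\setminus Q'|\le J\cdot\frac m{16J}=\frac m{16}. \tag{10}$$

Now fix the $J$ labelings, and hence $Q'$. Put $B_i=C_{Q'}(x',16h_i)$ for $i=1,\dots,J+1$. These sets do not depend on the drawn index, and
$$\Omega\supseteq B_1\supseteq B_2\supseteq\dots\supseteq B_{J+1}.$$

Suppose that $j$ is drawn. By the definition of $Q'$, we have $\ell_0^{(j)}=\theta$ on $B_{j+1}$. Thus $\tilde w^\theta=w^\theta/16$ there, while $\tilde w^\theta\le Jw^\theta/16$ everywhere. Apply the induction hypothesis to Step 4(d) with the set $Q'$. The expected number of missed slopes in $Q'$ is at most
$$\tilde w^\theta(B_j)\le\frac m{16}+\frac J{16}\,w^\theta(B_j\setminus B_{j+1}).$$
The sets $B_j\setminus B_{j+1}$ are disjoint subsets of $\Omega$. So the uniform average of this bound over $j$ is at most $2m/16$. Taking the expectation over the $J$ labelings and adding (10) proves the claim. ∎

Let $q_j$ be the probability of drawing $j$, and let $\bar h=\sum_jq_jh_j$ be the expected step size. Since $q_jh_j=\bar h/J$ for every $j$, the claim gives
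$$\sum_{j=1}^Jq_jh_j\varphi_j\le\frac{3m}{16}\,\bar h. \tag{11}$$

For $p\in Q$, let $F_p$ be the sum of the step sizes of the iterations in which $p$ is missed. From now on, $W$ and $x'$ denote their final values, so that $2H\le W\le5H/2$. The number of iterations is bounded, and whether an iteration takes place is determined by the earlier ones. Summing (11) over the iterations therefore gives
$$\mathbb E\sum_{p\in Q}F_p\le\frac{3m}{16}\,\mathbb EW\le\frac{15}{32}\,mH .$$

By Lemma 2.5(a) and (b), a step of size $h_j$ decreases $M_p$ by at least $h_j$ if $p$ is not missed, and increases it by at most $h_j$ otherwise. Hence
$$M_p(x')\le M_p(x)-W+2F_p\le M_p(x)-2H+2F_p .$$
By Lemma 2.5(c), the output serves every $p$ with $F_p<H/2$. The expected number of unserved slopes is thus at most $\frac2H\cdot\frac{15}{32}mH\le m$. ∎

*Proof of Proposition 3.3(ii).* Write $\mu=\mu(w)$ and use induction on $H$. The asserted bound is at least one, which covers the base cases. In any other call $\mu>1$, so by (2) the induction hypothesis applies to both recursive calls.

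Every recursive call has depth $t\ge H/K^{J+1}$. Since $42(J+1)<2^{19}$, we have $K^{(J+1)\varepsilon}\le2$, and hence $t^{1-\varepsilon}\le2tH^{-\varepsilon}$. The two depths in an iteration with index $j$ are $16h_{j+1}=2^{-38}h_j$ and $2h_j$. By (2), the expected number of calls generated by this iteration is at most
$$32\mu\cdot2H^{-\varepsilon}\Bigl(2^{34}\cdot2^{-38}h_j+\frac{2h_j}{32}\Bigr)=8\mu H^{-\varepsilon}h_j .$$
The step sizes sum to at most $5H/2$. The expected total is therefore at most $1+20\mu H^{1-\varepsilon}\le32\mu H^{1-\varepsilon}$. ∎

### 3.2 Algorithms for approximating and correcting the odometer

We apply Proposition 3.3 to a set of about $L^{(1-\gamma)d}$ slopes. The slopes are small enough to change the error by only $O(L^{2-\gamma})$. They are numerous enough that $\mu$ is only $O(L^{2d\gamma})$.

> **Algorithm 5.** APPROXIMATE$(s)$
>
> 1. Let $D=d(L+1)^2$ and $P=\lceil L^{1-\gamma}\rceil$. Let $h$ be the least power of two with $h\ge dP(L+1)$.
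> 2. Let $w^+\equiv w^-\equiv P^d/(4N)$.
> 3. Compute $z$ by Lemma 2.3 with $\lambda=0$ and $b=s$. Set $x\leftarrow\max(0,\lfloor z\rfloor)$.
> 4. Repeat $T=4\lceil D/h\rceil+4$ times:
>    - (a) Set $\ell\leftarrow$ LABEL$(x,2h,w)$.
>    - (b) Set $x\leftarrow\max(0,x+h\ell)$.
> 5. Return $x$.

> **Algorithm 6.** CORRECT$(x)$
>
> **Input:** An estimate $x\ge0$.
>
> 1. While some $v$ has $\eta_x(v)\ge2d$, increase $x(v)$ by one.
> 2. Set $S\leftarrow\{v:x(v)\ge1\}$. While some $v\in S$ has $\eta_x(v)+\mathrm{out}_S(v)\ge2d$, delete $v$ from $S$.
> 3. If $S=\emptyset$, return $x$. Otherwise set $x\leftarrow x-\mathbf 1_S$ and go to Step 2.

**Proposition 3.8.** APPROXIMATE runs in expected time $\tilde O(NL^{2-\gamma})$. It returns an estimate $x\ge0$ with $\mathbb E\|u-x\|_\infty=O(L^{2-\gamma})$.

*Proof.* We first bound the error after Step 3. We have $|\Delta(u-z)|\le2d$. The function $d\,v_1(L+1-v_1)$ is nonnegative on $\bar V$ and has Laplacian $-2d$. The maximum principle gives $\|u-z\|_\infty\le D/4$. Since $u\ge0$, the initial estimate satisfies $\|u-x\|_\infty\le D$.

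Let $Q=\{0,\dots,P-1\}^d$. Then $0\le p\cdot v\le h$ for all $p\in Q$ and $v\in\bar V$. Fix $\theta$, and define
$$E(x)=\max_{\bar V}\theta(u-x)\ge0,\qquad X(x)=\frac1{|Q|}\sum_{p\in Q}M_p(x).$$
Each $M_p(x)$, and hence $X(x)$, lies between $E(x)$ and $E(x)+h$. An iteration changes $x$ by at most $h$ at each site. So it changes each $M_p$, and $X$, by at most $h$.

Suppose that $X(x)\ge19h$ at the start of an iteration. Then $E(x)\ge18h$, and every $v\in C_Q(x,16h)$ satisfies
$$\theta\bigl(u(v)-x(v)\bigr)\ge E(x)-17h>0 .$$
In particular $v\in V$. If $\theta=+1$, then also $u(v)>x(v)\ge0$. Thus $C_Q(x,16h)\subseteq V^\theta$. By Proposition 3.3(i), the expected number of slopes not served at $(x,2h)$ is at most $w^\theta(V)=|Q|/4$.

For a served slope, Lemma 2.5(b) gives $M_p(x+h\ell)\le M_p(x)-h$. Truncation at zero preserves this bound. For $\theta=+1$, it only decreases $f$. For $\theta=-1$, the new value at a truncated site is $-u(v)+p\cdot v\le h\le M_p(x)-h$. Therefore the conditional expected change of $X$ is at most $-\frac34h+\frac14h=-h/2$.

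Let $X_t$ be the value after $t$ iterations, and let $Y_t=\exp(X_t/(4h))$. We use $e^a\le1+a+a^2$ for $|a|\le1/4$. If $X_t\ge19h$, the conditional expectation of $Y_{t+1}$ is at most $(1-\frac18+\frac1{16})Y_t$. Otherwise $Y_{t+1}\le e^5$. Hence
$$\mathbb EY_{t+1}\le\tfrac{15}{16}\,\mathbb EY_t+e^5 .$$
Since $X_0\le D+h$, we have $Y_0\le e^{T/16}$. It follows that $\mathbb EY_T\le1+16e^5<e^8$. Jensen's inequality gives $\mathbb EX_T\le32h$. Adding the bounds for the two signs, we obtain
$$\mathbb E\|u-x\|_\infty\le64h=O(L^{2-\gamma}).$$

It remains to bound the time. We have $h=\Theta(L^{2-\gamma})$ and $T=O(L^2/h)$. Moreover,
$$1\le\mu(w)=49^d(4N/P^d)^2=O(L^{2d\gamma}).$$
By Proposition 3.3(ii) and $\varepsilon=(d+1)\gamma$, the expected total number of calls of LABEL is
$$O\bigl(L^2h^{-\varepsilon}L^{2d\gamma}\bigr)=O\bigl(L^{2-2\gamma+\varepsilon\gamma}\bigr)=O(L^{2-\gamma}).$$

Each call takes $\tilde O(N)$ expected time apart from its recursive calls. Indeed, WAVE takes $O(N)$ time with a queue and a counter at each site. SWEEP is used only when $H$ is bounded by a constant. LINEAR takes $\tilde O(N)$ time by Lemma 2.3. The loop in LABEL has at most $2K^J$ iterations, a constant.

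Finally, all estimates are polynomially bounded. The recursion has $O(\log N)$ levels, and each level multiplies the weights by fixed powers of two. So all numbers have $O(\log N)$ bits. ∎

**Proposition 3.9.** For every estimate $x\ge0$, CORRECT$(x)$ returns $u$ in $O(N(1+\|u-x\|_\infty))$ time.

*Proof.* Let $r=\|u-x\|_\infty$ for the input $x$. The function $u+r\mathbf 1_V$ is stabilizing, because $\Delta\mathbf 1_V\le0$ on $V$. By Lemma 2.2(a), Step 1 preserves $x\le u+r\mathbf 1_V$. It therefore makes at most $2rN$ increments, each in constant time with a queue. Afterwards $x$ is stabilizing, so $0\le x-u\le r$ by Lemma 2.2(b).

At the end of Step 2, every $v\in S$ satisfies $\eta_x(v)+\mathrm{out}_S(v)\le2d-1$. Hence $x-\mathbf 1_S$ is stabilizing, and in particular is at least $u$. If $x=u$, this forces $S=\emptyset$.

Suppose that $x\ne u$, and let $S^*$ be the set where $x-u$ attains its positive maximum. Then $x\ge1$ on $S^*$. For $v\in S^*$,
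$$\eta_x(v)=\sigma(v)+\Delta(x-u)(v)\le2d-1-\mathrm{out}_{S^*}(v).$$
As long as $S\supseteq S^*$, we have $\mathrm{out}_S\le\mathrm{out}_{S^*}$, so no site of $S^*$ can be deleted. Thus Step 2 ends with $S\supseteq S^*$, and Step 3 decreases $\max(x-u)$ by one.

The algorithm therefore executes Step 2 at most $r+1$ times and returns $u$. Each execution takes $O(N)$ time. ∎

### 3.3 Proof of the main theorem (Theorem 3.1)

*Proof.* Run APPROXIMATE, pass its output to CORRECT, and compute $\sigma=s+\Delta u$. By Proposition 3.9, the result is exact for every outcome of the random choices. By Propositions 3.8 and 3.9, the expected time is $\tilde O(NL^{2-\gamma})$. For $d\ge2$,
$$\gamma=\frac{2^{-19}}{d+1}\ge\frac1{786432\,d}>\frac{10^{-6}}d .$$
The strict inequality absorbs the logarithmic factors. ∎

## 4 Discussions

We apply the main theorem to two standard instances, and then explain how its output can be checked.

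### 4.1 The single-source sandpile and the sandpile group

The *single-source sandpile* is obtained by placing $n$ grains at the origin of an otherwise empty $\mathbb Z^d$ and stabilizing. Each toppling increases the sum of the squared norms of the grain positions by $2d$. In the end each site holds fewer than $2d$ grains. So the process needs $\Omega(n^{1+2/d})$ topplings.

**Corollary 4.1.** Let $d\ge2$ be fixed and let $\delta=10^{-6}/d^2$.

(a) The single-source sandpile with $n$ grains can be computed exactly in expected time $O(n^{1+2/d-\delta})$.

(b) The identity of the sandpile group of $\{1,\dots,L\}^d$, and the sum of any two of its elements, can be computed as recurrent configurations in expected time $O(N^{1+2/d-\delta})$.

*Proof.* In (a), all grains stay within distance $O(n^{1/d})$ of the origin [LP09]. It is enough to apply Theorem 3.1 to a box with $\Theta(n)$ sites.

In (b), write $s^\circ$ for the final configuration of $s$. The group sum of $s_1$ and $s_2$ is $(s_1+s_2)^\circ$. The identity is $(c-c^\circ)^\circ$, where $c\equiv4d-2$ [HLM+08]. Each requires at most two applications of Theorem 3.1. ∎

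### 4.2 Verifying the output

The last execution of Step 2 of CORRECT deletes the sites of $\{v:x(v)\ge1\}$ in some order. This order certifies the output. A verifier checks that $x$ is stabilizing and replays the deletions, in $O(N)$ time. By the proof of Proposition 3.9, a stabilizing $x\ne u$ admits no such complete order. Thus the output can be checked deterministically without relying on the linear solver or the recursion.

## 5 Conclusion

In every fixed dimension, lattice sandpiles can be stabilized exactly in expected time polynomially below the worst-case cost of toppling. The proof uses the least action principle, the bounds on the final heights, and the invariance of the Laplacian under integer tilts.

The saving in the exponent is very small, and the algorithm is not practical as stated. It would be interesting to obtain a substantial saving in three dimensions. It is also open whether the random choice of scales in LABEL can be replaced by a deterministic schedule.
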